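# Pinned distances of Cartesian products in $\mathbb F_p^2$: beyond the exponent $5/4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A\subseteq\mathbb F_p$ and $E=A\times A$. We prove that if $|E|\ge p^{16/13}\log^2p$, then almost every point of $E$ determines almost every distance. The best previous threshold for pinned distances was $p^{5/4}$. We also improve the known pinned bounds for all smaller Cartesian products.

## 1. Introduction

Throughout, $p$ is an odd prime, $A\subseteq\mathbb F_p$, $N=|A|\ge2$ and $L=\log(2N)$. All implied constants are absolute. Put
$$\Delta_{a,b}=\{(c-a)^2+(d-b)^2:c,d\in A\},\qquad \delta(A)=\frac1{N^2}\sum_{a,b\in A}|\Delta_{a,b}|.$$
Some pin $(a,b)\in A\times A$ therefore determines at least $\delta(A)$ distances.

### Previous results

- Petridis [10] proved $\max_{a,b}|\Delta_{a,b}|\gg\min\{p,N^{3/2}\}$.
- Murphy, Petridis, Pham, Rudnev and Stevens [6] proved that every $E\subseteq\mathbb F_p^2$ with $|E|\ge p^{5/4}$ has a pin with $\gg p$ distances. For products this requires $N\ge p^{5/8}$.
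- Lewko [4] recently proved the Szemerédi–Trotter theorem in arbitrary fields; see also Miao and Xie [5]. Pham observed, as recorded in [3], that this gives $\gg|E|^{4/5}$ distances for $|E|\le p^{5/4}$, apart from the isotropic obstruction. Since the underlying method counts isosceles triangles, we take $\min\{p,N^{8/5}\}$ as the benchmark for the pinned problem too.

Pham, Shen, Tran and Xue [12] have since solved the *unpinned* problem over $\mathbb F_p$ up to logarithms. Their theorem does not provide a pin, and they quote $p^{5/4}$ as the pinned threshold. The pinned theorem of [8] concerns the real plane.

### New results

**Theorem 1.** If $N\ge p^{8/13}\log p$, then
$$\delta(A)\ge\big(1-O((\log p)^{-4/21})\big)p .$$
In particular, all but $o(N^2)$ pins in $A\times A$ determine $(1-o(1))p$ distances.

**Theorem 2.** We have
$$\delta(A)\gg\begin{cases}N^{5/3}L^{-1/2},&N\le p^{1/2},\\ p^{1/6}N^{4/3}L^{-1/2},&p^{1/2}\le N\le p^{13/22},\\ \min\{p,\ p^{-1/7}N^{13/7}L^{-5/3}\},&N\ge p^{13/22}.\end{cases}$$
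In particular, $\delta(A)\gg\min\{p,N^{21/13}L^{-5/3}\}$ for every $A$.

Note that $8/13<5/8$ and $21/13>8/5$. The conjectured threshold $N\ge p^{1/2+\varepsilon}$ remains open, and our proof uses the product structure.

Both theorems follow from estimates for the number of isosceles triples,
$$T=\#\{(a,b,c,d,c',d')\in A^6:(c'-a)^2+(d-b)^2=(c-a)^2+(d'-b)^2\}.$$

**Theorem 3.**

(a) If $N\ge p^{1/2}$, then $0\le T-N^6/p\ll\big(p^{1/7}N^{29/7}+N^{13/3}\big)L^{5/3}$.

(b) If $N\le p^{2/3}$, then $T\ll N^6/p+N^{13/3}(1+N^2/p)^{1/6}L^{1/2}$.

Part (a) is the main contribution. Instead of bounding the bisector energy as in [6], we sort the triples by $s=c'-c$ and apply Cauchy–Schwarz. One resulting factor is controlled by the parallelograms in $A$ (Proposition 7). The other is shown, using multiplicative characters, to be evenly spread over $s$ (Proposition 8).

Part (b) combines Lewko's theorem with known methods: bisector energy [2, 6], in the form of an energy in the affine group [11].

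We use two external results.

**Theorem A** (Lewko [4, Theorem 1]). Any $m$ points and $n$ lines in $\mathbb F_p^2$ determine at most $3(mn)^{2/3}+m+n+2mn/p$ incidences.

**Theorem B** (Rudnev [13], as stated in [10]). Take $n$ points and $n$ planes in $\mathbb F_p^3$, with $n\le p^2$ and at most $\kappa$ of the points on any line. They determine $O(n^{3/2}+\kappa n)$ incidences.

## 2. Preliminaries

Put $k=N^2/p$ and $K=6\max\{1,k\}$. Define
$$r(z)=\#\{(a,c,c')\in A^3:(c-a)^2-(c'-a)^2=z\},\qquad \rho(z)=r(z)-Nk.$$
Then $r$ is even, $\sum_zr(z)=N^3$, $r(0)\le2N^2$ and $T=\sum_zr(z)^2$. Hence
$$V:=T-N^6/p=\sum_z\rho(z)^2\ge0 .$$

Norms are taken with counting measure. We repeatedly use Hölder's inequality in the form
$$\sum|fg|\le\|f\|_1^{1/3}\|f\|_2^{2/3}\|g\|_3. \tag{1}$$

**Lemma 4.** Let $P=P_1\times P_2\subseteq\mathbb F_p^2$ with $|P_1|,|P_2|\le N$, and let $i(\ell)=|P\cap\ell|$ for each line $\ell$. Then
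$$\sum_\ell\big(i(\ell)-|P|/p\big)^2\le pN^2,\qquad \sum_{i(\ell)\ge K}i(\ell)^3\ll N^4L .$$
If $k\ge1$, then also $\sum_\ell\big|i(\ell)-|P|/p\big|^3\ll N^4L$.

*Proof.* There are $p^2+p$ lines, $\sum i(\ell)=(p+1)|P|$, and $\sum i(\ell)^2=|P|^2+p|P|$. So the first sum equals $p|P|-|P|^2/p$.

No line has more than $N$ points of $P$. For $K\le j\le N$, let $n_j$ be the number of lines with $i(\ell)\ge j$. Theorem A gives
$$jn_j\le3(N^2n_j)^{2/3}+N^2+(1+2k)n_j .$$
Since $1+2k\le j/2$, we get $n_j\ll N^4/j^3+N^2/j\ll N^4/j^3$. Dyadic summation gives the second bound.

For the third bound, the lines with $i(\ell)\ge K$ are covered by the second. The other lines contribute at most $K\cdot pN^2=6N^4$, by the first. ∎

From now on $i(\ell)=|(A\times A)\cap\ell|$. For $\lambda\in\mathbb F_p^*$, sum over the $p$ lines of slope $\lambda$ to define
$$R(\lambda)=\sum_\ell i(\ell)(i(\ell)-1),\qquad \mathcal E(\lambda)=\sum_\ell(i(\ell)-k)^2 .$$
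Thus $R(\lambda)$ counts the solutions in $A$ of $d-d'=\lambda(c-c')\ne0$. The difference $\mathcal E(\lambda)-R(\lambda)=N^2-pk^2$ does not depend on $\lambda$, and $0\le\mathcal E(\lambda)\le N^3$.

For $z\in\mathbb F_p^*$, define
$$U(z)=\#\{(c,u,v)\in A^3:u\neq c,\ v-c=z(u-c)\},$$
$$B(z)=\#\{(c,u,v)\in A^3:(u-c)(v-c)=z\}.$$
Both functions have mean $\mu=N(N-1)^2/(p-1)\le Nk$ on $\mathbb F_p^*$.

For a multiplicative character $\chi$, set $\chi(0)=0$ and $\widehat f(\chi)=\sum_{z\ne0}f(z)\chi(z)$. Let $\chi_0$ be the trivial character. For $\chi\ne\chi_0$, adding a constant to $f$ does not change $\widehat f(\chi)$.

**Until the end of Section 4 we assume $k\ge1$.**

The next lemma gives centred versions of familiar consequences of the Szemerédi–Trotter theorem. Compare the count of right angles by Pach and Sharir [9], and the counts in [7].

**Lemma 5.** With all sums over $\mathbb F_p^*$,
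$$\sum\mathcal E(\lambda)\le pN^2,\qquad\sum\mathcal E(\lambda)^2\ll N^6L,$$
$$\sum(B(z)-\mu)^2\le\sum(U(z)-\mu)^2\ll N^4L .$$

*Proof.* The first bound is contained in Lemma 4. Over the lines of a fixed slope $\lambda$ we have $\sum|i(\ell)-k|\le2N^2$. Cauchy–Schwarz then gives $\mathcal E(\lambda)^2\le2N^2\sum|i(\ell)-k|^3$. Summing over $\lambda$ and using Lemma 4 proves the second bound.

Put $M_\chi(c)=\sum_{u\in A}\chi(u-c)$. Then
$$\widehat B(\chi)=\sum_{c\in A}M_\chi(c)^2,\qquad\widehat U(\chi)=\sum_{c\in A}|M_\chi(c)|^2 .$$
So $|\widehat B|\le\widehat U$, and Parseval's identity gives
$$\sum(B-\mu)^2\le\sum(U-\mu)^2=\sum_{c,d\in A}\frac1{p-1}\sum_{\chi\ne\chi_0}\big|M_\chi(d)\overline{M_\chi(c)}\big|^2 .$$
Fix $(c,d)$, and let $\ell_\lambda$ be the line through it with slope $\lambda$. For $\chi\ne\chi_0$,
$$M_\chi(d)\overline{M_\chi(c)}=\sum_{\lambda\ne0}(i(\ell_\lambda)-1)\chi(\lambda)=\sum_{\lambda\ne0}(i(\ell_\lambda)-k)\chi(\lambda).$$
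Apply Parseval again, sum over $(c,d)$, and use Lemma 4:
$$\sum(U-\mu)^2\le\sum_\ell i(\ell)(i(\ell)-k)^2\le\sum_\ell|i(\ell)-k|^3+k\cdot pN^2\ll N^4L.\qquad∎$$

**Lemma 6.** $\|\rho\|_3\ll N^2L^{1/3}$.

*Proof.* We first recall the standard Fourier bound for $V$ (cf. [1]). The additive Fourier transform of $r$ is
$$\Phi(\xi)=\sum_{a\in A}\Big|\sum_{c\in A}e^{2\pi \mathrm i\,\xi(c-a)^2/p}\Big|^2\ge0 .$$
For $\xi\ne0$, extending the outer sum to all $a\in\mathbb F_p$ shows that $\Phi(\xi)\le pN$. Hence
$$V=\frac1p\sum_{\xi\ne0}\Phi(\xi)^2\le pN\,r(0)\le2pN^3 .$$
So the $z$ with $r(z)<6Nk$ contribute at most $6Nk\cdot V\le12N^6$ to $\|\rho\|_3^3$. The point $z=0$ contributes $O(N^6)$.

For $j\ge6Nk$, let $Z_j=\{z\ne0:r(z)\ge j\}$. The graphs of the maps $a\mapsto(c-c')(c+c'-2a)$, for distinct $c,c'\in A$, are distinct lines. They have at least $j|Z_j|$ incidences with $A\times Z_j$. By Theorem A,
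$$j|Z_j|\le3N^2|Z_j|^{2/3}+N^2+(N+2Nk)|Z_j|,$$
and so $|Z_j|\ll N^6/j^3$. Since $r(z)\le N^2$ for $z\ne0$, dyadic summation shows that the remaining $z$ contribute $O(N^6L)$. ∎

## 3. The two main estimates

For $s\in\mathbb F_p^*$, let $A_s=\{c\in A:c+s\in A\}$. Note that $\sum_{s\ne0}|A_s|\le N^2$. Define
$$x(s)=\sum_{c,c'\in A_s}\rho\big(2s(c'-c)\big),\qquad y(s)=\sum_{a,a'\in A}\rho\big(2s(a-a')\big).$$

**Proposition 7.** Let $D\subseteq\mathbb F_p^*$ and $m\ge1$, and suppose $|A_s|\le m$ for all $s\in D$. Then
$$\sum_{s\in D}x(s)\ll N^4m^{1/3}L^{2/3}+(VN^3km)^{1/2}.$$

*Proof.* The terms with $c=c'$ contribute at most $2N^4$. The other terms contribute $\sum_{z\ne0}\beta(z)\rho(2z)$, where
$$\beta(z)=\#\{(s,c,c'):s\in D,\ c,c'\in A_s,\ s(c'-c)=z\}\qquad(z\ne0).$$
We have $\|\beta\|_1\le\sum_{s\in D}|A_s|^2\le mN^2$. The injection $(s,c,c')\mapsto(c,c+s,c')$ shows that $\beta\le B$.

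Write $\beta=\beta_1+\beta_2$, where $\beta_1$ is the restriction of $\beta$ to the set $\{\beta\le2Nk\}$. Then $\|\beta_1\|_2^2\le2N^3km$. By Cauchy–Schwarz, $\beta_1$ contributes at most $(2VN^3km)^{1/2}$.

On the support of $\beta_2$ we have $B>2\mu$, so $\beta_2\le2(B-\mu)$ there. Lemma 5 gives $\|\beta_2\|_2^2\ll N^4L$. By (1) and Lemma 6, $\beta_2$ contributes
$$\ll(mN^2)^{1/3}(N^4L)^{1/3}N^2L^{1/3}=N^4m^{1/3}L^{2/3}.\qquad∎$$

**Proposition 8.** $\sum_{s\ne0}y(s)^2\ll pN^6L$.

*Proof.* We use $\sum_{s\neq0} y(s)^2=\frac1{p-1}\sum_\chi|\widehat y(\chi)|^2$. Since $\sum_{z\ne0}\rho(z)=-\rho(0)$,
$$\widehat y(\chi_0)=(p-1)N\rho(0)-N(N-1)\rho(0)=N(p-N)\rho(0).$$
So the trivial character contributes $O(pN^6)$.

Now let $\chi\ne\chi_0$. The terms with $a=a'$ in $y(s)$ do not depend on $s$, so
$$\widehat y(\chi)=\widehat r(\chi)\sum_{a,a'\in A}\overline\chi\big(2(a-a')\big).$$
The last sum has squared modulus $\widehat R(\chi)=\widehat{\mathcal E}(\chi)$. Thus $\widehat{\mathcal E}(\chi)\ge0$ and
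$$|\widehat y(\chi)|^2=\widehat{\mathcal E}(\chi)\,|\widehat r(\chi)|^2. \tag{2}$$

The factorisation $(c-a)^2-(c'-a)^2=(c-c')(c+c'-2a)$ gives
$$\widehat r(\chi)=\sum_{w\in\mathbb F_p}\Big(\sum_{\substack{c,c'\in A\\c+c'=w}}\chi(c-c')\Big)\Big(\sum_{a\in A}\chi(w-2a)\Big).$$
The sum $\sum_w\chi(w-u)\overline\chi(w-v)$ equals $p-1$ if $u=v$, and $-1$ otherwise. Therefore $\sum_w|\sum_{a\in A}\chi(w-2a)|^2=pN-N^2$. By Cauchy–Schwarz,
$$|\widehat r(\chi)|^2\le pN\sum_w\Big|\sum_{c+c'=w}\chi(c-c')\Big|^2=pN\,\widehat\gamma(\chi), \tag{3}$$
where, for $\lambda\ne0$,
$$\gamma(\lambda)=\#\{(c,c',d,d')\in A^4:d+d'=c+c',\ d-d'=\lambda(c-c')\ne0\}.$$

Both $\mathcal E$ and $\gamma$ are nonnegative, so $\widehat{\mathcal E}(\chi_0)\widehat\gamma(\chi_0)\ge0$. Also $\widehat\gamma$ is real. Combining (2) and (3), adding this nonnegative term, and applying Parseval gives
$$\frac1{p-1}\sum_{\chi\ne\chi_0}|\widehat y(\chi)|^2\le pN\sum_{\lambda\ne0}\mathcal E(\lambda)\gamma(\lambda). \tag{4}$$

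A quadruple counted by $\gamma(\lambda)$ is determined by $(c',c,d)$, and it satisfies $d-c'=\frac{1+\lambda}2(c-c')$. Hence $\gamma(\lambda)\le U(\frac{1+\lambda}2)$ for $\lambda\ne-1$, and $\gamma(-1)\le N^2$. By Lemma 5,
$$\begin{aligned}\sum_{\lambda\neq0}\mathcal E(\lambda)\gamma(\lambda)&\le N^2\mathcal E(-1)+\mu\|\mathcal E\|_1+\|\mathcal E\|_2\|U-\mu\|_2\\&\ll N^5+Nk\cdot pN^2+N^5L\ll N^5L .\end{aligned}$$
Inserting this in (4) completes the proof. ∎

## 4. Proof of Theorem 3(a)

For $b\in A$, $s\in\mathbb F_p^*$ and $t\in\mathbb F_p$, define
$$F(b,s,t)=\#\{(c,d)\in A_s\times A:(d-b)^2+2sc+s^2=t\}-N|A_s|/p,$$
$$H(b,s,t)=\#\{(a,d')\in A\times A:(d'-b)^2+2sa=t\}-k.$$
Both functions sum to zero over $t$.

With $c'=c+s$, the equation defining $T$ becomes
$$(d-b)^2+2sc+s^2=(d'-b)^2+2sa .$$
For $s=0$ it has $N^2r(0)\le2N^4$ solutions. For each $s\ne0$ it has exactly $N^2k|A_s|+\sum_{b,t}FH$ solutions. Since $\sum_{s\neq0} N^2k|A_s|\le N^6/p$, we obtain
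$$V\le2N^4+\sum_{s\ne0}\sum_{b,t}F(b,s,t)H(b,s,t). \tag{5}$$

Expanding the squares shows that
$$\sum_{b,t}F(b,s,t)^2=x(s),\qquad\sum_{b,t}H(b,s,t)^2=y(s). \tag{6}$$
We also have
$$\sum_{b,s,t}|F|\le2N^4,\qquad\sum_{b,s,t}|H|^3\ll N^5L. \tag{7}$$
The first bound holds because $\sum_t|F(b,s,t)|\le2N|A_s|$. For the second, fix $b$ and split $A$ into two parts on each of which $d'\mapsto(d'-b)^2$ is injective. Then $H(b,s,t)$ is a sum of two terms $|P\cap\ell|-|P|/p$. Here $P$ is the product of $A$ with the image of one part, and $\ell$ is the line $\{(\xi,\eta):\eta+2s\xi=t\}$. Apply Lemma 4 to each $P$ and sum over $b$.

Partition $\{s\ne0:A_s\ne\emptyset\}$ into $O(L)$ classes
$$D_m=\{s\neq0:m/2<|A_s|\le m\},\qquad m=1,2,4,\dots.$$
Then $|D_m|\le2N^2/m$. Put
$$\Sigma_m=\sum_{s\in D_m}\sum_{b,t}|FH|,\qquad X_m=\sum_{s\in D_m}x(s).$$

We bound $\Sigma_m$ in two ways. By (6), two applications of Cauchy–Schwarz, and Proposition 8,
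$$\Sigma_m\le X_m^{1/2}\Big(|D_m|\sum_{s\ne0}y(s)^2\Big)^{1/4}\ll X_m^{1/2}N^2(pL/m)^{1/4}. \tag{8}$$
By (1), (6) and (7),
$$\Sigma_m\ll(N^4X_m)^{1/3}(N^5L)^{1/3}=N^3(X_mL)^{1/3}. \tag{9}$$

Now apply Proposition 7 to $D_m$, and consider which of its two terms is larger.

*Case 1: $X_m\ll N^4m^{1/3}L^{2/3}$.* Then (8) and (9) give
$$\Sigma_m\ll N^4p^{1/4}m^{-1/12}L^{7/12}\qquad\text{and}\qquad\Sigma_m\ll N^{13/3}m^{1/9}L^{5/9}.$$
Taking the geometric mean with weights $4/7$ and $3/7$ eliminates $m$:
$$\Sigma_m\ll p^{1/7}N^{29/7}L^{4/7}.$$

*Case 2: $X_m\ll(VN^3km)^{1/2}$.* Since $kp=N^2$, (8) gives
$$\Sigma_m\ll V^{1/4}N^{13/4}L^{1/4}.$$

Summing over $m$ in (5),
$$V\ll p^{1/7}N^{29/7}L^{11/7}+V^{1/4}N^{13/4}L^{5/4}.$$
If the second term is the larger, then $V\ll N^{13/3}L^{5/3}$. Since $11/7<5/3$, Theorem 3(a) follows. ∎

## 5. Proof of Theorem 3(b)

Here $N\le p^{2/3}$, and $k<1$ is allowed. Let
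$$G=\Big\{\Big(c-c',\frac{c+c'}2\Big):c,c'\in A,\ c\ne c'\Big\}.$$
The element $(s,m)\in G$ determines $(c,c')$, and $(c-a)^2-(c'-a)^2=2s(m-a)$. Write $g_j=(s_j,m_j)$.

To each $(g_1,g_2)\in G^2$ attach the line
$$\{(a,b):s_1(m_1-a)=s_2(m_2-b)\},$$
which has slope $s_1/s_2$ and passes through $(m_1,m_2)$. Let $w(\ell)$ be the number of pairs attached to $\ell$, and put $Q=\sum_\ell w(\ell)^2$. Then $\sum_\ell w(\ell)\le N^4$ and
$$T=r(0)^2+\sum_\ell w(\ell)i(\ell).$$
Separate the lines with $i(\ell)<K$, and apply (1) and Lemma 4 to the rest. This gives
$$T\ll KN^4+(N^4Q)^{1/3}(N^4L)^{1/3}. \tag{10}$$

The quantity $Q$ counts the $(g_1,g_2,g_3,g_4)\in G^4$ with
$$s_1s_4=s_2s_3,\qquad s_1(m_1-m_3)=s_2(m_2-m_4).$$
Following [11], fix the common value $C=s_1s_4=s_2s_3$, and let $n_C=\#\{(g_1,g_4):s_1s_4=C\}$. Then $n_C\le N^3\le p^2$. The second equation says that the point $(s_1m_1,s_1,m_4)$ lies on the plane
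$$\{(\xi,\eta,\zeta):\xi-m_3\eta+s_2\zeta=s_2m_2\}.$$
For fixed $C$ we obtain $n_C$ distinct points and $n_C$ distinct planes.

At most $2N$ of these points are collinear:

- In a plane $\eta=\text{const}$, the points lie in a product of two sets of size at most $N$. So a line in such a plane contains at most $N$ of them.
- On any other line, a point is determined by $\eta$, and $\xi=\alpha\eta+\alpha'$ for some constants $\alpha,\alpha'$. The equation $(c^2-c'^2)/2=\alpha(c-c')+\alpha'$ has at most $2N$ solutions in $A^2$.

By Theorem B, Cauchy–Schwarz and $\sum_Cn_C\le N^4$,
$$Q\ll\sum_C\big(n_C^{3/2}+Nn_C\big)\le N^2\Big(\sum_Cn_C^2\Big)^{1/2}+N^5 .$$
Next, $\sum_Cn_C^2=\sum_{\lambda\ne0}R(\lambda)^2$. Apply Cauchy–Schwarz within each slope, and then Lemma 4:
$$\sum_{\lambda\neq0} R(\lambda)^2\le N^2\sum_\ell i(\ell)(i(\ell)-1)^2\le N^2\Big(KN^4+\sum_{i(\ell)\ge K}i(\ell)^3\Big)\ll N^6KL .$$
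Thus $Q\ll N^5(KL)^{1/2}$, and (10) gives $T\ll KN^4+N^{13/3}K^{1/6}L^{1/2}$. This is Theorem 3(b). ∎

## 6. Proofs of Theorems 1 and 2

Let $\nu_{a,b}(t)=\#\{(c,d)\in A^2:(c-a)^2+(d-b)^2=t\}$. Summing over $a,b\in A$ and $t\in\mathbb F_p$, we have
$$\sum\nu_{a,b}(t)=N^4,\qquad\sum\nu_{a,b}(t)^2=T,\qquad\sum(\nu_{a,b}(t)-k)^2=V .$$

*Proof of Theorem 1.* Each $t\notin\Delta_{a,b}$ contributes $k^2$ to the last sum. Hence $N^2(p-\delta(A))k^2\le V$. By Theorem 3(a),
$$1-\frac{\delta(A)}p\le\frac{pV}{N^6}\ll\Big(\big(p^8/N^{13}\big)^{1/7}+pN^{-5/3}\Big)L^{5/3}.$$
For $N\ge p^{8/13}\log p$, the right side is $\ll(\log p)^{5/3-13/7}=(\log p)^{-4/21}$. The statement about almost all pins follows from Markov's inequality. ∎

*Proof of Theorem 2.* Cauchy–Schwarz gives $N^8\le T\sum_{a,b}|\Delta_{a,b}|$, that is, $\delta(A)\ge N^6/T$.

If $N\le p^{13/22}$, then $N\le p^{5/8}$, so the second term in Theorem 3(b) dominates. This gives the first two cases.

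If $N\ge p^{13/22}$, use Theorem 3(a). For $N\le p^{3/4}$ we have $N^{13/3}\le p^{1/7}N^{29/7}$, and for $N\ge p^{3/4}$ we have $N^{13/3}L^{5/3}\ll N^6/p$. So
$$T\ll N^6/p+p^{1/7}N^{29/7}L^{5/3},$$
which gives the third case.

Finally, $p^{1/6}N^{4/3}\ge N^{21/13}$ when $p\ge N^{22/13}$, and $p^{-1/7}N^{13/7}\ge N^{21/13}$ when $p\le N^{22/13}$. Together with $5/3>21/13$, this gives the uniform bound. ∎
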